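\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
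\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title{The number of additively indecomposable quadratic forms over totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that a totally real number field of fixed degree and discriminant $\Delta$ has $\Delta^{n^2/2+o(1)}$ additively indecomposable quadratic lattices of rank $n\geq 2$, up to a power of the size of the $2$-torsion of its class group. In particular, there are $D^{2+o(1)}$ additively indecomposable binary quadratic forms over $\Q(\sqrt D)$. We deduce lower and upper bounds for the ranks of $n$-universal lattices, and lower bounds for the sizes of criterion sets. For example, the minimal rank of a classical $2$-universal form over $\Q(\sqrt D)$ lies between $D^{3/2-o(1)}$ and $D^{2+o(1)}$.
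\end{abstract}

\section{Introduction}

Mordell \cite{M37} found that some positive definite integral quadratic forms are not the sum of two non-zero positive semi-definite integral forms, and he bounded their determinants in each rank. These \textit{additively indecomposable} forms were studied further by Erd\H{o}s and Ko \cite{EK39} and by Plesken \cite{Pl94}. Baeza and Icaza \cite{BI} carried the determinant bound over to totally real number fields. So every such field has finitely many classes of additively indecomposable forms of a given rank, and the basic question is how many. In rank one and over real quadratic fields, the answer is a sum of continued fraction coefficients, which was estimated by Blomer and Kala \cite{BK}. In higher rank, Tinkov\'a and Yatsyna \cite{TY} gave an explicit determinant bound. They also showed that $\Q(\sqrt D)$ has at least one additively indecomposable binary form for every $D$, at least $\frac12D^{1/12-\eps}$ for almost all $D$, and at least $\frac12m(m+1)$ if $D=m^2+1$ with $m$ odd. Biquadratic and simplest cubic fields were considered in \cite{FT}. As far as we know, the order of growth has not been found in any rank $n\geq2$ for any infinite family of fields. Our main result determines it.

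\begin{theorem}\label{thm:main}
Let $n,d\geq 2$ and $\eps>0$. For every totally real number field $K$ of degree $d$ and of sufficiently large discriminant $\Delta$, we have
\[
\Delta^{n^2/2-\eps}\leq\#\cL_n\leq h_2^{\,n}\,\Delta^{n^2/2+\eps}.
\]
If $n$ is even, then $\#\cL_n\geq h_2\,\Delta^{n^2/2-\eps}$. If $n$ is even and $\fd^{n/2}$ is principal, then $\#\cF_n\geq\Delta^{n^2/2-\eps}$.
\end{theorem}

Here $\cL_n$ is the set of isometry classes of additively indecomposable, totally positive definite $\OK$-lattices of rank $n$, and $\cF_n\subset\cL_n$ consists of the free ones, that is, of the quadratic forms in $n$ variables. The ideal $\fd$ is the different of $K$, and $h_2$ is the order of the $2$-torsion subgroup of the class group. The theorem holds in both the classical and the non-classical setting (see Section~\ref{sec:prelim}).

It is a well-known conjecture that $h_2=\Delta^{o(1)}$ in each degree \cite{BST+}. This is true for quadratic fields by genus theory, for all fields whose Galois closure has $2$-power degree \cite{KW}, and for almost all cubic fields \cite{Bh}. For these fields we obtain unconditionally
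\[
\#\cL_n=\Delta^{n^2/2+o(1)}.
\]
The appearance of $h_2$ is unavoidable: for even $n$, Theorem~\ref{thm:main} shows that the last formula holds in a family of fields if and only if $h_2=\Delta^{o(1)}$ in that family.

Much of the interest in indecomposable forms comes from \textit{$n$-universal} lattices, which represent all lattices of rank $n$. Park, Visser, Yatsyna and Yoon \cite{PVYY} found the asymptotics of the logarithm of their minimal rank as $n$ grows, and proved finiteness theorems for fields where this rank, or the size of a criterion set, is bounded. A \textit{criterion set} is a finite set of lattices of rank $n$ whose representation implies $n$-universality, as in the $15$ and $290$ theorems. We call a lattice \textit{$n$-diagonal} if it is an orthogonal sum of lattices of rank at most $n$. The $n$-universal forms constructed in \cite{TY} have this shape, and for it we get matching exponents.

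\begin{theorem}\label{thm:diag}
Let $n,d\geq2$, $\eps>0$, and let $\Delta$ be sufficiently large. There is an $n$-diagonal $n$-universal lattice over $\OK$ of rank at most $h_2^{\,n}\Delta^{n^2/2+\eps}$.

Suppose that $n\geq3$, or that $K$ runs through a family with $h_2=\Delta^{o(1)}$. Then every $n$-diagonal $n$-universal lattice has rank at least $\Delta^{n^2/2-\eps}$, and every criterion set for $n$-universality has at least $\Delta^{n^2/2-\eps}$ elements.
\end{theorem}

For lattices of arbitrary shape, counting unimodular lattices by the mass formula leads to a lower bound with the exponent $n(n-1)/4$. We improve this for classical lattices.

\begin{theorem}\label{thm:rank}
Let $n\geq2$ be even, $d\geq2$ and $\eps>0$. If $\Delta$ is sufficiently large, then every classical $n$-universal lattice over $\OK$ has rank at least $\Delta^{n(n+1)/4-\eps}$. If $\fd^{n/2}$ is principal, the same holds for every classical lattice that represents all classical forms in $n$ variables.
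\end{theorem}

Over real quadratic fields, the results need neither the class group nor non-free lattices.

\begin{theorem}\label{thm:quad}
As $D\to\infty$ through all square-free integers, the number of non-equivalent, additively indecomposable binary quadratic forms over $\mathcal O_{\Q(\sqrt D)}$ is $D^{2+o(1)}$. The minimal rank of a classical $2$-universal quadratic form lies between $D^{3/2-o(1)}$ and $D^{2+o(1)}$.
\end{theorem}

The quantity $\Delta^{n^2/2}$ arises as the volume of a space of real quadratic forms on $\OK$-modules of rank $n$, and we count by averaging over this space in the manner of Siegel and Weil \cite{We}. Section~\ref{sec:prelim} introduces the space, and Section~\ref{sec:mean} contains the mean value estimate on which everything rests. The upper bound in Theorem~\ref{thm:main} is Theorem~\ref{thm:upper}, and the lower bounds are Propositions~\ref{prop:generic} and~\ref{prop:even}. The latter extends to matrices the method of elements of trace one, which is due to Yatsyna \cite{Y} and Kala and Tinkov\'a \cite{KT}; in rank one, such elements were counted by the geometry of numbers in \cite{Ol}. Theorems~\ref{thm:diag} and~\ref{thm:rank} are proved in Section~\ref{sec:universal}, and Theorem~\ref{thm:quad} in Section~\ref{sec:quad}.

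\section{Preliminaries}\label{sec:prelim}

The field $K$ is totally real of degree $d$, with discriminant $\Delta$, class number $h$ and regulator $R$. We put $K_\R=K\otimes\R=\R^d$ and write $\Nm$ for the norm of ideals and of elements of $K_\R$. Implied constants may depend on $n$, $d$ and $\eps$. We always assume that $\Delta$ is large, and $o(1)$ refers to $\Delta\to\infty$.

We use three facts about fields of bounded degree. There are $O(Y^{1+\eps})$ integral ideals of norm at most $Y$. By the Brauer--Siegel theorem \cite{Br}, the residue of $\zeta_K$ at $1$ is $\Delta^{o(1)}$; thus $hR=\Delta^{1/2+o(1)}$, and $L(1,\chi)=(\Delta\Nm\mathfrak f)^{o(1)}$ for a non-trivial quadratic character $\chi$ of conductor $\mathfrak f$. (This makes our lower bounds ineffective.) Finally, by \cite{BST+} and, for $d=2$, by genus theory,
\begin{equation}\label{eq:h2}
h_2\leq\Delta^{1/2-1/(2d)+o(1)}.
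\end{equation}

\subsection{Forms and lattices}

For scale, norm and genus we refer to \cite{O00}. A \textit{module} is a finitely generated projective $\OK$-module. Each module of rank $r$ is isomorphic to some $P=\OK^{r-1}\oplus\fb\subset K^r$, and is determined by $r$ and its Steinitz class $[\fb]$. Its dual is $P^*=\OK^{r-1}\oplus\fb^{-1}$. Quadratic forms are identified with their Gram matrices, and $A\preceq B$ means that $B-A$ is positive semi-definite at every real place.

Let $\cS(P)$ be the set of forms whose bilinear form is integral on $P$. In the \textit{classical} setting we put $\cQ(P)=\cS(P)$. In the \textit{non-classical} setting, $\cQ(P)$ is the set of all forms with integral values on $P$. A \textit{lattice} is a pair $L=(P,T)$ with $T\in\cQ(P)$ totally positive definite.

\begin{defn}
The lattice $(P,T)$ is \textit{additively indecomposable} if $A\in\cQ(P)$ and $0\preceq A\preceq T$ imply $A=0$ or $A=T$.
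\end{defn}

Forms on $P^*$ and on $P$ are paired by $\langle S,A\rangle=\Tr_{K/\Q}\tr(SA)$. Let $\cQ(P)^\vee$ be the dual $\Z$-lattice of $\cQ(P)$. In both settings,
\begin{equation}\label{eq:dual}
\cS(P)\subset\cQ(P)\subset\tfrac12\cS(P),\qquad \fd^{-1}\cS(P^*)\subset\cQ(P)^\vee\subset\tfrac12\fd^{-1}\cS(P^*).
\end{equation}

\subsection{Metrised modules}

Let $\cH_r$ be the cone of totally positive definite symmetric $r\times r$ matrices over $K_\R$. A \textit{metrised module} is a pair $E=(P,H)$ with $H\in\cH_r$. We set $E^*=(P^*,H^{-1})$ and
\[
v(E)=\Nm\fb^2\,\Nm(\det H),\qquad \|A\|_H=\min\{c\geq0\mid -cH\preceq A\preceq cH\}.
\]
Submodules $E'\subset E$ are taken primitive, with the restricted metric, and $E/E'$ carries the metric of the orthogonal complement of $E'$. Then $v(E)=v(E')v(E/E')$ and $v(E^*)=v(E)^{-1}$. Every lattice has $v(L)\gg1$.

When a fractional ideal $\fs$ has been specified and $A\in\fs\cS(P)$ is non-degenerate, we write $\fa(A)=\det(A)\fb^2\fs^{-r}$. This ideal is integral, and so
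\begin{equation}\label{eq:a}
1\leq\Nm\fa(A)\leq\|A\|_H^{rd}\,v(E)\,\Nm\fs^{-r}.
\end{equation}
The volume of the ball $\|A\|_H\leq1$, divided by the covolume of $\cQ(P)$, is a constant multiple of
\[
\rho(E)=v(E)^{(r+1)/2}\Delta^{-r(r+1)/4}.
\]

\begin{lemma}\label{lem:gon}
Let $E=(P,H)$ be a metrised module of rank $r\leq n$.
\begin{enumerate}
\item The covering radius of $\cQ(P)$ for $\|\cdot\|_H$, times the first minimum of $\cQ(P)^\vee$ for $\|\cdot\|_{H^{-1}}$, is $O(1)$.
\item The number of points of any translate of $\cQ(P)$ in the ball $\|A\|_H\leq1$ is $\ll\rho(E)\,\#\{S\in\cQ(P)^\vee\mid\|S\|_{H^{-1}}\leq1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a real change of coordinates, $H$ is the identity. The first part is then the transference theorem, valid for all Euclidean lattices (see \cite{Ba}). For the second, apply Poisson summation to a fixed non-negative Schwartz function which is at least $1$ on the unit ball and whose Fourier transform is supported in the unit ball.
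\end{proof}

The isometry classes of metrised modules of rank $r$ form the space
\[
\cX_r=\bigsqcup_{[\fb]}\GL(P)\backslash\cH_r,\qquad d\mu=\Nm(\det H)^{-(r+1)/2}\,dH.
\]
The measure $\mu$ is invariant under scaling of $H$ and under $E\mapsto E^*$. Let $\cX_r(X)$ be the subset where $X/2<v(E)\leq X$. Since $\SL_r$ has strong approximation and Tamagawa number one \cite{We}, the covolume of $\SL(P)$ in $\SL_r(K_\R)$ is a constant times $\Delta^{(r^2-1)/2}\zeta_K(2)\cdots\zeta_K(r)$. Hence, for $f\geq0$,
\begin{equation}\label{eq:fibre}
\int_{\GL(P)\backslash\cH_r}f\,d\mu\asymp\Delta^{(r^2-1)/2}\int_{K_\R^+/\OK^{\times2}}\mathbb E_t(f)\,d^\times t,
\end{equation}
where $\mathbb E_t$ is the invariant average over the metrics of determinant $t$ modulo $\SL(P)$. In particular, uniformly in $X$,
\begin{equation}\label{eq:vol}
\mu(\cX_r(X))\asymp hR\,\Delta^{(r^2-1)/2}=\Delta^{r^2/2+o(1)}.
\end{equation}

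We pass from classes to integrals as follows. Let $\GL(P)$ act on a countable set $\Omega$ with an equivariant map $\omega\mapsto T_\omega\in\cH_r$. Then
\begin{equation}\label{eq:orbits}
\#(\GL(P)\backslash\Omega)\ll\int_{\GL(P)\backslash\cH_r}\#\{\omega\mid T_\omega\preceq H\preceq2T_\omega\}\,d\mu(H).
\end{equation}
Indeed, the measure of $\{H\mid T\preceq H\preceq2T\}$ does not depend on $T$, and the stabilisers are finite subgroups of $\GL_{rd}(\Z)$, so they have bounded order.

\begin{lemma}\label{lem:ext}
Let $r+s\leq n$ and let $f\geq0$ be measurable on $\cX_s\times\cX_r$. With $E'$ running over the submodules of rank $s$ on the left,
\begin{multline*}
\int_{\cX_{r+s}}\sum_{E'\subset E}f(E',E/E')\,d\mu(E)\\
\asymp\Delta^{rs/2}\iint f(E',E'')\,\frac{v(E')^{r/2}}{v(E'')^{s/2}}\,d\mu(E')\,d\mu(E'').
\end{multline*}
\end{lemma}

\begin{proof}
Pairs $P'\subset P$ are classified by the Steinitz classes $[\fb']$ of $P'$ and $[\fb'']$ of $P''=P/P'$. Write $P=P'\oplus P''$ and unfold to the stabiliser $(\GL(P')\times\GL(P''))\ltimes\mathrm{Hom}(P'',P')$. In the coordinates $H(x+y)=H'(x+uy)+H''(y)$ we have
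\[
d\mu(H)=\Nm(\det H')^{r/2}\,\Nm(\det H'')^{-s/2}\,d\mu(H')\,d\mu(H'')\,du.
\]
It remains to note that $\mathrm{Hom}(P'',P')$ has covolume $\Delta^{rs/2}(\Nm\fb')^{r}(\Nm\fb'')^{-s}$.
\end{proof}

We call $E$ \textit{skew} if it has rank two and contains a submodule $E'$ of rank one with $v(E')<\Delta^{-n}v(E)^{1/2}$. This property is preserved by scaling and by duality. By Lemma~\ref{lem:ext} and \eqref{eq:vol}, summing over dyadic ranges of $v(E')$,
\begin{equation}\label{eq:skew}
\mu\{E\in\cX_2(X)\mid E\text{ is skew}\}\leq\Delta^{3/2-n+o(1)}\leq1.
\end{equation}

\section{A mean value estimate}\label{sec:mean}

Fix a fractional ideal $\fs$. We say that $A\in\fs\cS(P)$ is \textit{admissible} for $E=(P,H)$ if $A$ is non-degenerate, $\|A\|_H\leq1$, and either $E$ is not skew or $A$ is anisotropic over $K$. All signatures are allowed. The last condition only removes a divergence caused by isotropic binary forms.

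\begin{prop}\label{prop:mean}
Let $P$ have rank $r\leq n$, let $\fa$ be an integral ideal, and let $Y\geq1$. Integrating over the $E\in\GL(P)\backslash\cH_r$ with $v(E)\leq Y\Nm\fs^r$, we have
\[
\int\#\{A\text{ admissible for }E\mid\fa(A)=\fa\}\,d\mu\ll\Delta^{r(r-1)/4}\,Y^{(r-1)/2}(\Delta Y)^\eps.
\]
The integral vanishes unless $\Nm\fa\leq Y$ and $[\fa]=[\fb^2\fs^{-r}]$.
\end{prop}

\begin{proof}
The last claim follows from \eqref{eq:a} and the definition of $\fa(A)$. The ideal $\fa$ leaves at most $2^d$ values of $\delta=\det A$ modulo $\OK^{\times2}$. Fix one, and let $e(t)$ be the average $\mathbb E_t$ of the number of admissible $A$ of determinant $\delta$. By \eqref{eq:fibre}, after unfolding the units, we have to bound
\begin{equation}\label{eq:goal}
\Delta^{(r^2-1)/2}\int e(t)\,d^\times t,\qquad t\in K_\R^+,\quad\Nm\fb^2\,\Nm t\leq Y\Nm\fs^r.
\end{equation}

\textit{Local densities.} For a place $w$, let $\mathcal B_w$ be the set of symmetric $r\times r$ matrices over $K_w$ that are integral, if $w$ is finite, or of operator norm at most one, if $w$ is real. At finite places the integers have measure one. Let $\sigma_w$ be the density on $K_w^\times$ of the push-forward of the measure on $\mathcal B_w$ under $\det$. Uniformly in $w$, for $0<\eps<1$,
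\begin{equation}\label{eq:det}
\int_{\mathcal B_w}|\det A|_w^{\eps-1}\,dA\ll1.
\end{equation}
To see this, write $\det A=a_{rr}\det A'+c$, where $A'$ is the upper left block and $c$ does not involve $a_{rr}$. The integral over $a_{rr}$ is $O(|\det A'|_w^{\eps-1})$, and we use induction.

The function $\sigma_\fp$ is constant on each set $a\mathcal O_\fp^{\times2}$, whose measure is $\gg|a|_\fp$. So \eqref{eq:det} gives
\begin{equation}\label{eq:bad}
\sigma_\fp(a)\ll|a|_\fp^{-\eps}.
\end{equation}
Put $m=r(r+1)/2$ and $q=\Nm\fp$. If $q$ is odd and $a$ is a unit, then $\sigma_\fp(a)=q^{1-m}\,\#\SL_r(\mathbb F_q)/\#\SO(\mathbb F_q)$, with $\SO$ the group of a form of determinant $a$. This is $1+O(q^{-2})$ for $r\neq2$, and $1+\big(\frac{-a}{\fp}\big)q^{-1}$ for $r=2$.

Give the variety $V_\delta=\{\det A=\delta\}$ the gauge form $dA/d(\det A)$. Let $\Phi=\prod\Phi_w$ be the characteristic function of the adelic $A$ which lie in $\fs\cS(P)$ at each finite place and have $\|A\|_{t^{1/r}I}\leq1$. If $s$ and $b$ generate $\fs_\fp$ and $\fb_\fp$, a linear change of variables gives
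\begin{align*}
\int_{V_\delta(K_\fp)}\Phi_\fp&=|s^rb^{-2}|_\fp^{(r-1)/2}\,\sigma_\fp(\delta b^2s^{-r}),\\
\int_{V_\delta(K_\R)}\Phi_\infty&=(\Nm t)^{(r-1)/2}\,\sigma_\infty(\delta/t),
\end{align*}
where $\sigma_\infty$ is the product of the real densities. The product of the factors in front of the densities is at most $Y^{(r-1)/2}$. By \eqref{eq:bad}, the densities at the primes dividing $2\fa$ have product $O(Y^\eps)$. We claim that
\begin{equation}\label{eq:e}
e(t)\ll\Delta^{-(m-1)/2}\,Y^{(r-1)/2}(\Delta Y)^\eps\,\sigma_\infty(\delta/t).
\end{equation}

\textit{The case $r\neq2$.} For $r=1$ the claim is trivial. For $r\geq2$, strong approximation gives
\[
e(t)\leq\int_{\SL_r(K)\backslash\SL_r(\A)}\sum_{A\in V_\delta(K)}\Phi(g^tAg)\,dg,
\]
with the Tamagawa measure. Unfold each $\SL_r(K)$-orbit. If $r\geq3$, the stabiliser $\SO(A)$ has Tamagawa number $2$ \cite{We}. By the Hasse--Minkowski theorem, distinct rational orbits lie in distinct adelic orbits. Thus $e(t)\leq2\Delta^{-(m-1)/2}\prod_w\int_{V_\delta(K_w)}\Phi_w$, which gives \eqref{eq:e}.

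\textit{The case $r=2$.} Now $\SO(A)$ is a torus. Let $\chi$ be the character of $K(\sqrt{-\delta})/K$; its conductor divides $4\fa$. In the unfolding we multiply the local measures on the torus by $L_\fp(1,\chi)$, and divide those on $V_\delta$ by the same factors. The density at $\fp\nmid2\fa$ becomes $1-q^{-2}$. If $\chi\neq1$, the adelic quotient of the torus has volume $2L(1,\chi)\ll(\Delta Y)^\eps$ \cite{We}, and \eqref{eq:e} follows as before.

If $\chi=1$, this quotient is $K^\times\backslash\A^\times$, and we keep in the integral the condition that the metrised module $E=(P,H)$ defined by $g$ is not skew. Write $A=f_1f_2$ with linear forms $f_i$ over $K$, and let $E_i\subset E$ be the kernel of $f_i$. Gauss's lemma gives $f_1(P)f_2(P)\subset\fs$. Since $\|A\|_H\leq1$, the lengths of $f_1$ and $f_2$ have product at most $2$ at each real place. Now $(E/E_i)^*=f_i(P)^{-1}f_i$ has volume $v(E_i)/v(E)$, so
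\[
v(E_1)v(E_2)\leq4^d\,v(E)^2\,\Nm\fs^{-2}\leq4^d\,Y\,v(E).
\]
As $E$ is not skew, $\Delta^{-n}\leq v(E_1)v(E)^{-1/2}\leq4^dY\Delta^n$. An element $z\in\A^\times$ of the torus multiplies $v(E_1)$ by $|z|^{\pm2}$ and preserves $v(E)$. So in the integral over the torus, $\log|z|$ is confined to an interval of length $O(\log\Delta Y)$. The volume of this part of $K^\times\backslash\A^\times$ is the length of the interval times the residue of $\zeta_K$, which is again $O((\Delta Y)^\eps)$. This proves \eqref{eq:e}.

\textit{Conclusion.} In the range of \eqref{eq:goal} we have $|\Nm(\delta/t)|\geq1/Y$. Hence, by \eqref{eq:det},
\[
\int\sigma_\infty(\delta/t)\,d^\times t\leq Y^\eps\int_{\|A\|_I\leq1}|\Nm(\det A)|^{\eps-1}\,dA\ll Y^\eps.
\]
Since $(r^2-1)/2-(m-1)/2=r(r-1)/4$, the proposition follows.
\end{proof}

\begin{cor}\label{cor:mean}
Let $r\leq n$ and $Y\geq1$. Each of the following quantities is
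\[
\ll h_2\,\Delta^{r(r-1)/4}\,Y^{(r+1)/2}(\Delta Y)^\eps.
\]
\begin{enumerate}
\item The integral of the number of admissible forms over all $E\in\cX_r$ with $v(E)\leq Y\Nm\fs^r$.
\item The number of classes of pairs $(P,A)$ of rank $r$ such that $A\in\fs\cS(P)$ is totally positive definite and $\Nm\fa(A)\leq Y$.
\end{enumerate}
\end{cor}

\begin{proof}
There are $O(Y^{1+\eps})$ ideals $\fa$, and at most $h_2$ classes $[\fb]$ for each of them. This gives the first part. Definite forms are anisotropic, so the second follows from \eqref{eq:orbits}.
\end{proof}

\section{Upper bound for additively indecomposable lattices}\label{sec:upper}

Let $C$ be a sufficiently large constant. We call $E=(P,H)$ \textit{flat} if there is a non-degenerate $S\in\cQ(P)^\vee$ with $\|S\|_{H^{-1}}\leq C$. By \eqref{eq:dual}, we may apply \eqref{eq:a} to $E^*$ with $\fs=\frac12\fd^{-1}$. So a flat module of rank $r$ satisfies
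\begin{equation}\label{eq:flat}
v(E)\ll\Delta^r.
\end{equation}

\begin{lemma}\label{lem:flag}
An additively indecomposable lattice $L$ of rank at most $n$ has a chain of submodules $0=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_k=L$ in which each $L_{i+1}/L_i$ is flat.
\end{lemma}

\begin{proof}
Suppose that $L_i\neq L$ has been constructed, and let $L/L_i=(P,H)$. The pull-back of $H$ to $L$ is dominated by the form of $L$. Hence no $A\in\cQ(P)$ satisfies $\frac14H\preceq A\preceq\frac34H$, as its pull-back would decompose $L$. So the covering radius of $\cQ(P)$ is at least $\frac14$. By Lemma~\ref{lem:gon}, there is a non-zero $S\in\cQ(P)^\vee$ with $\|S\|_{H^{-1}}\leq C$.

Let $P_1\subset P$ be the annihilator of the radical of $S$. Then $S$ descends to a non-degenerate form on $P_1^*$ of the same norm. It belongs to $\cQ(P_1)^\vee$, because $P_1$ is a direct summand of $P$ and so the restriction $\cQ(P)\to\cQ(P_1)$ is onto. Let $L_{i+1}$ be the preimage of $P_1$.
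\end{proof}

The metrics on these quotients need not be integral. We count them as points of translated lattices, and flatness allows us to discard the degenerate terms of the dual sum.

\begin{lemma}\label{lem:step}
Let $L'$ be a lattice of rank $s\geq0$ with $v(L')\ll\Delta^s$, and let $1\leq r\leq n-s$. The number of classes of lattices $L$ that have $L'$ as a submodule, with $L/L'$ flat of rank $r$, is $O(h_2\Delta^{rs+r^2/2+\eps})$.
\end{lemma}

\begin{proof}
As a module, $L=L'\oplus P$. Its form is $T'(x+uy)+T(y)$, where $T'$ is the form of $L'$ and $(P,T)=L/L'$. Integrality forces $u\in\mathrm{Hom}(P,\frac12L'^{\#})$, where $L'^{\#}$ is the dual of $L'$ with respect to $T'$. The class of $L$ depends only on $T$ and on the class $\bar u$ of $u$ modulo $\mathrm{Hom}(P,L')$. There are $[\frac12L'^{\#}:L']^r\ll\Delta^{rs}$ classes $\bar u$. For each of them, $T$ lies in the translate $-T'\circ u+\cQ(P)$.

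We apply \eqref{eq:orbits} to the set of pairs $(\bar u,T)$ and sum over the Steinitz classes of $P$. Consider $E=(P,H)$ at which the integrand does not vanish, so that $T\preceq H\preceq2T$ for one of our $T$. Then $\Delta^{-s}\ll v(E)\ll\Delta^r$, by integrality of $L$ and by \eqref{eq:flat}. In the same way every submodule $E'\subset E$ has $v(E')\gg\Delta^{-s}$. If $r=2$, this gives $v(E')v(E)^{-1/2}\gg\Delta^{1-n}$, so $E$ is not skew. Moreover, there is a non-degenerate $S_0\in\cQ(P)^\vee$ with $\|S_0\|_{H^{-1}}\leq2C$.

For every $S$, the polynomial $\det(S+xS_0)$ has degree $r$, so one of the forms $S+jS_0$ with $0\leq j\leq r$ is non-degenerate. By Lemma~\ref{lem:gon}, the integrand is therefore
\[
\ll\Delta^{rs}\rho(E)\,\#\{S\in\cQ(P)^\vee\mid\det S\neq0,\ \|S\|_{H^{-1}}\leq1+2rC\}.
\]
Apply Corollary~\ref{cor:mean} to $E^*$, with its metric multiplied by $1+2rC$ and with $\fs=\frac12\fd^{-1}$. For $E\in\cX_r(X)$ we can take $Y\asymp\Delta^r/X$. The integral over $\cX_r(X)$ is then
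\[
\ll\Delta^{rs}\cdot\frac{X^{(r+1)/2}}{\Delta^{r(r+1)/4}}\cdot h_2\,\Delta^{r(r-1)/4+\eps}\Big(\frac{\Delta^r}{X}\Big)^{(r+1)/2}=h_2\,\Delta^{rs+r^2/2+\eps}.
\]
Only $O(\log\Delta)$ dyadic values of $X$ occur.
\end{proof}

\begin{theorem}\label{thm:upper}
For $1\leq r\leq n$ we have $\#\cL_r\ll h_2^{\,r}\Delta^{r^2/2+\eps}$.
\end{theorem}

\begin{proof}
Fix the ranks $s_i$ of the lattices $L_i$ in Lemma~\ref{lem:flag}. By \eqref{eq:flat}, $v(L_i)\ll\Delta^{s_i}$. Given $L_i$, Lemma~\ref{lem:step} leaves $O(h_2\Delta^{(s_{i+1}^2-s_i^2)/2+\eps})$ possibilities for $L_{i+1}$. There are at most $r$ steps, and the exponents telescope.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We give two constructions. The first produces lattices with $v(L)$ near $\Delta^{n/2}$. The second works in even rank and produces lattices with $v(L)$ near $\Delta^n$, in a prescribed Steinitz class.

\subsection{Arbitrary rank}

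\begin{prop}\label{prop:generic}
Suppose that $n\geq3$, or that $n=2$ and $h_2=\Delta^{o(1)}$. There are at least $\Delta^{n^2/2-\eps}$ classes $L\in\cL_n$ such that $[B:L]\leq\Delta^\eps$ for every lattice $B\supset L$ of rank $n$.
\end{prop}

Put $X=\Delta^{n/2}$ and $c=1/(4d)$. Let $\nu(Z)$ be the number of pairs $([\fb],\fa)$, where $\fa$ is an integral ideal of norm at most $Z$ in the class $[\fb]^2$.

\begin{lemma}\label{lem:nu}
Under the same assumption, uniformly for $Z\leq\Delta^n$,
\[
\nu(Z)\leq\Delta^{o(1)}\big(Z+(ZX)^{1/2}\Delta^{-c}\big).
\]
\end{lemma}

\begin{proof}
Clearly $\nu(Z)\leq h_2Z\Delta^{o(1)}$, which suffices if $h_2=\Delta^{o(1)}$. Suppose that $Z\geq\Delta$ and $(\fb,t)\in\cX_1(4Z)$. No non-zero element of $\fd^{-1}\fb^2$ is bounded by $1/t$ at all real places, because its norm would be too small. By Lemma~\ref{lem:gon}, there are $O(Z\Delta^{-1/2})$ elements $\delta\in\fb^{-2}$ with $\|\delta\|_t\leq1$. Integrate this over $\cX_1(4Z)$. Each pair $([\fb],\delta\fb^2)$ counted by $\nu(Z)$ contributes $\gg1$, so \eqref{eq:vol} gives $\nu(Z)\leq Z\Delta^{o(1)}$. Thus, for all $Z\leq\Delta^n$,
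\[
\nu(Z)\leq\Delta^{o(1)}\min(h_2Z,\,Z+\Delta)\leq\Delta^{o(1)}\big(Z+(h_2\Delta Z)^{1/2}\big).
\]
For $n\geq3$ we have $h_2\Delta\leq X\Delta^{-2c+o(1)}$ by \eqref{eq:h2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Take $\fs=\frac12\OK$ and a small fixed $\eta>0$. Let $m=dn(n+1)/2$ be the $\Z$-rank of $\cQ(P)$, and put
\[
\lambda=\Delta^{m\eta},\qquad Y=(2\lambda)^{nd}X,\qquad Z_0=X\lambda^{-2n^2d}.
\]
We remove from $\cX_n(X)$ those $E=(P,H)$ for which some non-zero $A\in\cQ(P)$ has one of the following properties:
\begin{enumerate}
\item[(a)] $A$ is degenerate and $\|A\|_H\leq\lambda$;
\item[(b)] $A$ is non-degenerate and $\|A\|_H\leq\Delta^{-\eta}$;
\item[(c)] $A$ is non-degenerate, $\|A\|_H\leq\lambda$, and $\fa(A)=\fa_0\mathfrak f^2$ with integral ideals $\fa_0,\mathfrak f$ and $\Nm\fa_0\leq Z_0$.
\end{enumerate}
We show that each of these sets has measure smaller than $\Delta^{n^2/2}$ by a fixed power of $\Delta$. In each case we rescale $H$ so that the bound on $A$ becomes $1$. Skew modules are negligible by \eqref{eq:skew}.

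In (a), let $A$ have rank $r$ with $1\leq r<n$, and let $E'$ be its radical. Then $A$ descends to a non-degenerate form of norm at most $1$ on $E''=E/E'$, so $v(E'')\gg1$. For $Z\leq\Delta^r$, such $E''\in\cX_r(Z)$ have measure at most $h_2\Delta^{r(r-1)/4+o(1)}Z^{(r+1)/2}$, by Corollary~\ref{cor:mean} and \eqref{eq:skew}. For larger $Z$ we use \eqref{eq:vol}. As $r+1\leq n$, the integral of $v(E'')^{-n/2}$ over all such $E''$ is at most $h_2\Delta^{r(r-1)/4+o(1)}$. The weight in Lemma~\ref{lem:ext} equals $v(E)^{r/2}v(E'')^{-n/2}$, and for given $E''$ the volume $v(E')$ lies in a dyadic range. So the set (a) has measure at most
\[
\Delta^{\frac{r(n-r)}2}\,\Delta^{\frac{(n-r)^2}2}\,Y^{\frac r2}\,h_2\,\Delta^{\frac{r(r-1)}4+o(1)}=h_2\,\Delta^{\frac{n^2}2-\frac{r(n+1-r)}4+O(\eta)}.
\]
Since $r(n+1-r)\geq n$, this saves a power of $\Delta$ under either assumption on $n$ and $h_2$.

By Proposition~\ref{prop:mean} and Lemma~\ref{lem:nu}, the set (b) has measure at most
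\[
\Delta^{\frac{n(n-1)}4+o(1)}X^{\frac{n-1}2}\,\nu(2^{nd}X\Delta^{-nd\eta})\leq\Delta^{\frac{n^2}2+o(1)}(\Delta^{-nd\eta}+\Delta^{-c}).
\]

In (c), the number of possible pairs $([\fb],\fa(A))$ is at most
\[
\Delta^{o(1)}\max_{1\leq Z\leq Z_0}\nu(Z)(Y/Z)^{1/2}\leq\Delta^{o(1)}(XY)^{1/2}(\lambda^{-n^2d}+\Delta^{-c}).
\]
So Proposition~\ref{prop:mean} bounds the measure by $\Delta^{n^2/2+o(1)}\lambda^{n^2d/2}(\lambda^{-n^2d}+\Delta^{-c})$. This also saves a power of $\Delta$ when $\eta$ is small.

By \eqref{eq:vol}, the remaining modules have measure $\Delta^{n^2/2+o(1)}$. Let $E=(P,H)$ be one of them. Then $\rho(E)\asymp1$, and the first minimum of $\cQ(P)$ is at least $\Delta^{-\eta}$ by (a) and (b). Minkowski's second theorem shows that its covering radius is $O(\Delta^{(m-1)\eta})=o(\lambda)$. Hence $\cQ(P)$ has a point between $\frac14\lambda H$ and $\frac34\lambda H$. Choose $A$ minimal for $\preceq$ in the finite non-empty set of non-zero $A\in\cQ(P)$ with $0\preceq A\preceq\lambda H$. It is definite by (a), and so $L=(P,A)$ is an additively indecomposable lattice.

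If $B\supset L$ is a lattice of rank $n$ with form $A_B$, then $\fa(A)=\fa(A_B)\mathfrak f^2$ with $\Nm\mathfrak f=[B:L]$. By (c), $[B:L]^2\leq Y/Z_0=\Delta^{O(\eta)}$. Also by (c), $\Nm\fa(A)>Z_0$. Together with $A\preceq\lambda H$, this gives $A\preceq\lambda H\preceq\Delta^{O(\eta)}A$. For a given $A$, these $H$ have measure $\Delta^{O(\eta)}$. Therefore at least $\Delta^{n^2/2-O(\eta)}$ classes $L$ occur, and we take $\eta$ small in terms of $\eps$.
\end{proof}

\subsection{Even rank}\label{sec:even}

Let $n$ be even. It is enough to prove the remaining bounds along some subsequence of any given sequence of fields with $\Delta\to\infty$. Choose a field $F$ of the largest possible degree that embeds into infinitely many fields of the sequence, and keep only those fields. By the maximality of $F$ and the finiteness of the set of algebraic integers of bounded degree with bounded conjugates, we have:
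\begin{itemize}
\item[($*$)] for each fixed $C'$ and for $\Delta$ large, every $\alpha\in\OK$ whose conjugates lie in $[-C',C']$ belongs to $F$.
\end{itemize}
From now on, implied constants may depend on $F$. If $d$ is prime, then $F=\Q$. We take $\fs=\fd_{K/F}^{-1}=\fd^{-1}\fd_F$, so that $\Nm\fs\asymp\Delta^{-1}$. The role of a totally positive generator of the codifferent, which need not exist, will be played by a module $M$ with a totally positive definite form $S\in\fs\cS(M)$.

\begin{lemma}\label{lem:genera}
There are at least $h_2$ genera of such pairs $(M,S)$ of rank $n$ whose scale and norm equal $\fs$ and for which $\Nm\fa(S)\ll(\log\Delta)^{O(1)}$. In one of them, $M$ has Steinitz class $[\fd^{-n/2}]$. Each of them contains at least $\Delta^{n(n-1)/4-o(1)}$ classes.
\end{lemma}

\begin{proof}
The elements $u\in K^\times$ for which $u\OK=\mathfrak u^2$ is a square form $2^dh_2$ square classes, and at least $h_2$ of these are totally positive. Fix a totally positive $u$ of this kind. Let $p\ll\log\Delta$ be the least odd prime not dividing $\Delta$. The field $K'=K(\sqrt{-pu})$ is ramified over $K$ above $p$, so it is linearly disjoint from the narrow Hilbert class field. By Chebotarev's theorem, $\fs=a\mathfrak l$ for some totally positive $a$ and some prime $\mathfrak l\nmid2p$ that splits in $K'$.

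The order $\OK+\mathfrak u^{-1}\sqrt{-pu}$ has discriminant $4p\OK$, so its primes above $\mathfrak l$ are invertible. Let $M_u$ be one of them, with the form $a\Nm_{K'/K}$. At each $\fp$ it is isometric to $\langle s,spe\rangle$, where $s$ generates $\fs_\fp$ and $e$ is a unit. Its determinant is $pu$ modulo squares, and its Steinitz class is $[\fs\mathfrak u^{-1}]$.

Take the orthogonal sum of $M_u$ and $n/2-1$ copies of $M_1$. At each prime dividing $\mathfrak c=(\Delta_F\fd_F^{-1})^{n/2}\OK$, multiply the last vector of the local orthogonal basis by a generator of $\mathfrak c_\fp$. We obtain $(M,S)$ with scale and norm $\fs$, with $\fa(S)=p^{n/2}\mathfrak c^2$, and with Steinitz class $[\fd^{-n/2}\mathfrak u^{-1}]$. The Steinitz class is constant on a genus, and different square classes $u$ give different determinants.

By Siegel's formula \cite{Si}, the mass of the genus is a constant times
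\[
\Delta^{n(n-1)/4}\,\Nm\fa(S)^{(n+1)/2}\prod_\fp\alpha_\fp^{-1},
\]
where $\alpha_\fp$ is the local density of the representations of $(M_\fp,s^{-1}S)$ by itself. For $\fp\mid2\fa(S)$, this density can be computed modulo $\fp^j$ with $j\ll\mathrm{ord}_\fp(2\fa(S))$. So the product of these densities is at most $\Nm(2\fa(S))^{O(1)}$. The product of the other factors $\alpha_\fp^{-1}$ is $\asymp1$ if $n\geq4$, and it is $L(1,\chi_{K'/K})\Delta^{o(1)}=\Delta^{o(1)}$ if $n=2$. The class number is at least the mass.
\end{proof}

For $(M,S)$ in one of these genera, put $P=M^*$ and $H=S^{-1}$. Let $C_0\geq2nd^2$ be a constant, to be chosen in Lemma~\ref{lem:slice}. We call $(M,S)$ \textit{rigid} if every $S'\in\cQ(P)^\vee$ with $\|S'\|_S\leq C_0$ lies in $KS$.

\begin{lemma}\label{lem:rigid}
Each genus in Lemma~\ref{lem:genera} contains at least $\Delta^{n(n-1)/4-o(1)}$ rigid classes.
\end{lemma}

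\begin{proof}
Suppose that $S'$ violates the definition. By \eqref{eq:dual},
\[
\psi=2\Delta_F\,\Nm\fa(S)\,S^{-1}S'
\]
is a non-scalar self-adjoint endomorphism of $M$. At each real place it is diagonalisable, with real eigenvalues of absolute value at most $\Delta^{o(1)}$. Its minimal polynomial $f\in\Z[x]$ over $\Q$ is therefore square-free, and there are $\Delta^{o(1)}$ possibilities for $f$. The same holds for its minimal polynomial over $K$, which divides $f$. Fix both, and put $k=|\mathrm{disc}f|=\Delta^{o(1)}$.

We have $K[\psi]=\prod K_j$, where the $K_j$ are totally real fields of degrees $e_j$ over $K$ and $\sum e_j\geq2$. Their relative discriminants divide $k$, so $\Delta_{K_j}=\Delta^{e_j+o(1)}$. Also $k\prod\mathcal O_{K_j}\subset\OK[\psi]$. Hence $M'=k(\prod\mathcal O_{K_j})M$ satisfies $kM\subset M'\subset M$. Each $M'$ comes from at most $k^{O(1)}$ modules $M$, so it suffices to count the $M'$.

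Now $M'$ is an orthogonal sum of $\mathcal O_{K_j}$-modules $M_j$ of ranks $r_j\geq1$, with $\sum e_jr_j=n$. On $M_j$ we have $S=\Tr_{K_j/K}S_j$ for a totally positive definite form $S_j$ over $K_j$ whose scale lies in $\fs_j=\fs\fd_{K_j/K}^{-1}$. With respect to $\fs_j$, the norm of $\fa(S_j)$ is the index of $M_j$ in $\{x\in KM_j\mid S(x,M_j)\subset\fs\}$. This index is $\Delta^{o(1)}$.

Let $n\geq4$. We apply the second part of Corollary~\ref{cor:mean} over each $K_j$, bounding the $2$-torsion by $\Delta^{e_j/2+o(1)}$. The number of classes of $M'$ is at most $\Delta^{\theta+o(1)}$, where
\[
4\theta=\sum_je_j(r_j^2-r_j+2).
\]
This is the sum of $r^2-r+2$ over a partition of $n$ into at least two parts. Merging parts does not decrease the sum, and among partitions into two parts it is largest for $(n-1,1)$. Thus $4\theta\leq n^2-3n+6\leq n(n-1)-2$, and the non-rigid classes are negligible.

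Let $n=2$. Then $\tilde K=K[\psi]$ is a quadratic \'etale algebra, and $M'$ is a fractional ideal $\mathfrak B$ of $\tilde K$ with a form $\Tr_{\tilde K/K}(\gamma x^2)$. By the above, there are $\Delta^{o(1)}$ possibilities for the ideal $\gamma\mathfrak B^2$. Fix it. Then the class of $M'$ depends only on $\gamma$ modulo squares. The genus fixes the determinant, and so it fixes $\Nm_{\tilde K/K}\gamma$ modulo squares. By Hilbert's Theorem 90, an element of $\tilde K^\times$ with square norm lies in $K^\times\tilde K^{\times2}$. Hence two values of $\gamma$ differ, up to a square, by some $a\in K^\times$. This $a$ generates a square ideal in $\tilde K$, so it has even valuation at each prime of $K$ not dividing $k$. There are $h_2\Delta^{o(1)}$ such square classes $a$. By \eqref{eq:h2}, this is negligible compared with $\Delta^{1/2-o(1)}$.
\end{proof}

Define $\ell(T)=\Tr_{K/F}\tr(ST)$ and
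\[
\mathcal T(M)=\Big\{T\in\cQ(P)\;\Big|\;\ell(T)=1,\ T\succeq\tfrac1{2nd}H\Big\}.
\]

\begin{lemma}\label{lem:slice}
If $C_0$ is large enough and $(M,S)$ is rigid, then
\[
\#\mathcal T(M)\geq\Delta^{n(n+1)/4-o(1)}.
\]
For every $T\in\mathcal T(M)$, the lattice $(P,T)$ is additively indecomposable.
\end{lemma}

\begin{proof}
Put $\Gamma=\cQ(P)$. The ideal $\{\tr(ST)\mid T\in\Gamma\}$ lies between the norm and the scale of $S$, so it equals $\fs$. Hence $\ell(\Gamma)=\OF$. If $T\in\Gamma$ is non-zero and $T\succeq0$, then $\ell(T)$ is totally positive. Since $1$ is not a sum of two totally positive integers, the second claim follows.

If $\alpha\in K$ and $\alpha S\in\Gamma^\vee$, then $\alpha\fs\subset\fd^{-1}$, so $\Delta_F\alpha\in\OK$. Rigidity and ($*$) therefore give
\begin{equation}\label{eq:rigid}
S'\in\Gamma^\vee,\quad\|S'\|_S\leq C_0\quad\Longrightarrow\quad S'\in FS.
\end{equation}
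Let $\Gamma_0$ be the kernel of $\ell$ on $\Gamma$. Its annihilator is $W=(F\otimes\R)S$, and its dual lattice is the image of $\Gamma^\vee$ modulo $W$. The lattice $\Gamma^\vee\cap W=\fd_F^{-1}S$ has covering radius $O(1)$ in $W$. So a non-zero vector of $\Gamma_0^\vee$ of length $x$ lifts to a vector of $\Gamma^\vee\setminus W$ of length at most $x+O(1)$. By \eqref{eq:rigid}, $x\geq C_0-O(1)$. By the transference theorem, the covering radius of $\Gamma_0$ is smaller than any prescribed constant once $C_0$ is large.

The point $T_0=H/(n[K:F])$ lies on the real affine space $\ell=1$, and the points of $\Gamma$ on this space form a translate of $\Gamma_0$. Those within distance $1/(2nd)$ of $T_0$ belong to $\mathcal T(M)$. For $C_0$ large, their number is at least a constant times the reciprocal of the covolume of $\Gamma_0$, measured with respect to $\|\cdot\|_H$. This covolume is comparable with that of $\Gamma$, since $\ell(\Gamma)=\OF$ is fixed. Finally, $v(P,H)=\Nm\fs^{-n}/\Nm\fa(S)=\Delta^{n-o(1)}$, so
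\[
\#\mathcal T(M)\gg\rho(P,H)=\Delta^{n(n+1)/4-o(1)}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:even}
If $n$ is even, then $\#\cL_n\geq h_2\Delta^{n^2/2-o(1)}$. If also $\fd^{n/2}$ is principal, then $\#\cF_n\geq\Delta^{n^2/2-o(1)}$.
\end{prop}

\begin{proof}
Let $(M,S)$ and $(M',S')$ be rigid, and suppose that $T\in\mathcal T(M)$ and $T'\in\mathcal T(M')$ give isometric lattices. Use an isometry to identify $M'$ with $M$ and $T'$ with $T$. Then $S'\in\cQ(P)^\vee$ is totally positive definite and $\langle S',T\rangle=[F:\Q]$. It follows that
\[
\|S'\|_S\leq\langle S',H\rangle\leq2nd^2\leq C_0.
\]
By \eqref{eq:rigid}, $S'=\alpha S$ with $\alpha\in F$. As $\Tr_{K/F}\tr(S'T)=1=\ell(T)$, we get $\alpha=1$. So every isometry between the two lattices comes from an isometry between $(M,S)$ and $(M',S')$. These have automorphism groups of bounded order. By Lemmas~\ref{lem:rigid} and~\ref{lem:slice}, each genus in Lemma~\ref{lem:genera} thus gives at least
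\[
\Delta^{n(n-1)/4+n(n+1)/4-o(1)}=\Delta^{n^2/2-o(1)}
\]
elements of $\cL_n$, and different genera give different elements. If $\fd^{n/2}$ is principal, the modules in one of the genera are free.
\end{proof}

Theorem~\ref{thm:upper} and Propositions~\ref{prop:generic} and~\ref{prop:even} together prove Theorem~\ref{thm:main}.

\section{$n$-Universal lattices}\label{sec:universal}

The $n$-universal form of \cite[Theorem~1.2]{TY} uses each indecomposable form a number of times that grows with $\Delta$. A bounded number of copies is enough. This follows by reduction to sums of squares over $\Z$, a device taken from \cite{KY,KraY}. Recall that there is a finite number $g_\Z(s)$ such that every sum of squares of integral linear forms in $s$ variables is a sum of $g_\Z(s)$ such squares \cite{Ic}.

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Let $\Lambda$ be the orthogonal sum of $g=g_\Z(dn^2)$ copies of each $B\in\cL_1\cup\dots\cup\cL_n$. By Theorem~\ref{thm:upper}, its rank is at most $h_2^{\,n}\Delta^{n^2/2+\eps}$. We show that it represents any lattice $(P,T)$ of rank $n$.

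Write $T$ as a sum of minimal non-zero, totally positive semi-definite elements of $\cQ(P)$. Modulo its radical, each summand is additively indecomposable. So it equals $T_B\circ\phi$, where $T_B$ is the form of one of our lattices $B$ and $\phi\in\mathrm{Hom}(P,B)$. Fix $B$, and let $\phi_1,\dots,\phi_s$ be a $\Z$-basis of $\mathrm{Hom}(P,B)$, where $s\leq dn^2$. The summands belonging to $B$ add up to
\[
\sum_iT_B\circ\Big(\sum_jc_{ij}\phi_j\Big),\qquad c_{ij}\in\Z.
\]
This form depends only on the matrix $c^tc$, where $c=(c_{ij})$. We may therefore assume that $c$ has $g$ rows, and then $g$ copies of $B$ represent it.

Conversely, let $B_1\perp\dots\perp B_k$ be $n$-universal, where each $B_i$ is non-zero of rank at most $n$. A representation of $L\in\cL_n$ writes its form as a sum of $k$ semi-definite integral forms, so only one of them is non-zero. Hence $L$ embeds into a single $B_i$. For the lattices of Proposition~\ref{prop:generic}, the index is at most $\Delta^\eps$. Each $B_i$ has only $\Delta^{O(\eps)}$ subgroups of such an index, so $k\geq\Delta^{n^2/2-O(\eps)}$.

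Finally, the orthogonal sum of the members of a criterion set is $n$-universal, so the same bound applies to their number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We work in the classical setting and pass to a subsequence as in Subsection~\ref{sec:even}. Choose a rigid $(M,S)$, with $M$ free if $\fd^{n/2}$ is principal. Let $\Lambda$ be a classical lattice, with form $T_\Lambda$, that represents $(P,T)$ for every $T\in\mathcal T(M)$.

Give the $\OF$-module $\mathrm{Hom}(P,\Lambda)=M\otimes\Lambda$ the form $\phi\mapsto\ell(T_\Lambda\circ\phi)$. This is the form $\Tr_{K/F}(S\otimes T_\Lambda)$. It is totally positive definite, and it is classical over $\OF$ because $S$ has scale $\fd_{K/F}^{-1}$. For each $T\in\mathcal T(M)$, a representation $\phi_T$ of $(P,T)$ is a vector on which this form takes the value $1$.

If $T\neq T'$, then $\phi_T\neq\pm\phi_{T'}$. By the Cauchy--Schwarz inequality, their inner product has absolute value less than $1$ at every real place of $F$. Being an algebraic integer, it is zero. So the vectors $\phi_T$ are pairwise orthogonal, and Lemma~\ref{lem:slice} gives
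\[
n\,[K:F]\,\mathrm{rank}\,\Lambda\geq\#\mathcal T(M)\geq\Delta^{n(n+1)/4-o(1)}.\qedhere
\]
\end{proof}

\section{Binary quadratic forms over real quadratic fields}\label{sec:quad}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
For $K=\Q(\sqrt D)$ we have $\Delta\in\{D,4D\}$, the different is generated by $\sqrt\Delta$, and $h_2=D^{o(1)}$ by genus theory. Thus Theorem~\ref{thm:main} gives $\#\cF_2=D^{2+o(1)}$, and Theorem~\ref{thm:rank} gives the lower bound for the rank. Theorem~\ref{thm:diag} provides a classical $2$-universal lattice of rank $D^{2+o(1)}$. It becomes free after adding, as an orthogonal summand, an integral ideal of the inverse Steinitz class with the form $x^2$.
\end{proof}

The same proof gives $\#\cF_n=D^{n^2/2+o(1)}$ for every even $n$. For comparison, here are the numbers of classical, additively indecomposable binary forms computed in \cite{TY}. The discriminants are small, but the values already fit quadratic growth.
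\[
\begin{array}{|l|c|c|c|c|c|}
\hline
\Delta&5&8&12&21&24\\\hline
\#\cF_2&1&1&3&11&14\\\hline
\Delta^2/\#\cF_2&25&64&48&40.1&41.1\\\hline
\end{array}
\]

Our exponents agree for the number of indecomposable lattices and for the ranks of $n$-diagonal $n$-universal lattices. They do not agree for $n$-universal lattices of arbitrary shape, and the first remaining case is the following.

\begin{ques}
Is the minimal rank of a classical $2$-universal quadratic form over $\Q(\sqrt D)$ equal to $D^{\kappa+o(1)}$ for some $\kappa\in[\frac32,2]$, and if so, for which $\kappa$?
\end{ques}

\begin{thebibliography}{PVYY25}

\bibitem[Ban93]{Ba}
W.~Banaszczyk. New bounds in some transference theorems in the geometry of numbers. {\em Math. Ann.}, 296:625--635, 1993.

\bibitem[Bha05]{Bh}
M.~Bhargava. The density of discriminants of quartic rings and fields. {\em Ann. of Math. (2)}, 162:1031--1063, 2005.

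\bibitem[BI95]{BI}
R.~Baeza and M.~I. Icaza. Decomposition of positive definite integral quadratic forms as sums of positive definite quadratic forms. {\em Proc. Sympos. Pure Math.}, 58:63--72, 1995.

\bibitem[BK18]{BK}
V.~Blomer and V.~Kala. On the rank of universal quadratic forms over real quadratic fields. {\em Doc. Math.}, 23:15--34, 2018.

\bibitem[Bra47]{Br}
R.~Brauer. On the zeta-functions of algebraic number fields. {\em Amer. J. Math.}, 69:243--250, 1947.

\bibitem[BST+20]{BST+}
M.~Bhargava, A.~Shankar, T.~Taniguchi, F.~Thorne, J.~Tsimerman, and Y.~Zhao. Bounds on $2$-torsion in class groups of number fields and integral points on elliptic curves. {\em J. Amer. Math. Soc.}, 33:1087--1099, 2020.

\bibitem[EK39]{EK39}
P.~Erd\H{o}s and C.~Ko. On definite quadratic forms, which are not the sum of two definite or semi-definite forms. {\em Acta Arith.}, 3:102--122, 1939.

\bibitem[FT25]{FT}
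S.~Fry\v{s}ov\'a and M.~Tinkov\'a. Additively indecomposable quadratic forms over biquadratic and simplest cubic fields. arXiv:2509.23857, 2025.

\bibitem[Ica96]{Ic}
M.~I. Icaza. Sums of squares of integral linear forms. {\em Acta Arith.}, 74:231--240, 1996.

\bibitem[KT23]{KT}
V.~Kala and M.~Tinkov\'a. Universal quadratic forms, small norms, and traces in families of number fields. {\em Int. Math. Res. Not.}, 2023:7541--7577, 2023.

\bibitem[KW22]{KW}
J.~Kl\"uners and J.~Wang. $\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group. {\em Proc. Amer. Math. Soc.}, 150:2793--2805, 2022.

\bibitem[KY21]{KY}
V.~Kala and P.~Yatsyna. Lifting problem for universal quadratic forms. {\em Adv. Math.}, 377:107497, 2021.

\bibitem[KY23]{KraY}
J.~Kr\'asensk\'y and P.~Yatsyna. On quadratic Waring's problem in totally real number fields. {\em Proc. Amer. Math. Soc.}, 151:1471--1485, 2023.

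\bibitem[Mor37]{M37}
L.~J. Mordell. The representation of a definite quadratic form as a sum of two others. {\em Ann. of Math. (2)}, 38:751--757, 1937.

\bibitem[Oll26]{Ol}
M.~Oller. Lower bounds on ranks of universal quadratic forms through geometry-of-numbers. arXiv:2611.17965, 2026.

\bibitem[O'M00]{O00}
O.~T. O'Meara. {\em Introduction to quadratic forms}. Springer-Verlag, Berlin, 2000.

\bibitem[Ple94]{Pl94}
W.~Plesken. Additively indecomposable positive integral quadratic forms. {\em J. Number Theory}, 47:273--283, 1994.

\bibitem[PVYY25]{PVYY}
D.~Park, R.~Visser, P.~Yatsyna, and J.~Yoon. Asymptotics of $n$-universal lattices over number fields. arXiv:2510.26652, 2025.

\bibitem[Sie37]{Si}
C.~L. Siegel. \"Uber die analytische Theorie der quadratischen Formen III. {\em Ann. of Math. (2)}, 38:212--291, 1937.

\bibitem[TY25]{TY}
M.~Tinkov\'a and P.~Yatsyna. Additively indecomposable quadratic forms over totally real number fields. arXiv:2502.05991, 2025.

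\bibitem[Wei82]{We}
A.~Weil. {\em Adeles and algebraic groups}. Birkh\"auser, Boston, 1982.

\bibitem[Yat19]{Y}
P.~Yatsyna. A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field. {\em Comment. Math. Helv.}, 94:221--239, 2019.

\end{thebibliography}
\end{document}
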